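\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,latexsym}
\usepackage[margin=2.7cm]{geometry}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\tr{{\rm tr}}
\def\Ric{{\rm Ric}}
\def\Hess{{\rm Hess}\,}
\def\cx{\le_{\rm cx}}
\def\ul{\underline\lambda}
\def\ol{\overline\lambda}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Convex ordering of multidimensional diffusions without propagation of convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Convex comparison theorems for driftless diffusions rest on the propagation of convexity, which is exceptional in dimension $d\ge 2$. We prove one that requires only smoothness and ellipticity of the diffusion matrix $a$ and involves a single explicit curvature constant $\kappa$. Any continuous martingale $X$ with instantaneous covariance at most $(1-\tanh\kappa t)\,a(X_t)$ is dominated by the diffusion in the convex order on the path space. For $d\ge4$, no larger factor works, and we determine exactly which bounds on the covariance guarantee the convex order at a fixed time. As a consequence, a uniformly strict inequality between two bounded uniformly continuous diffusion matrices always gives the convex order up to a positive horizon. For changes of clock, only the Bakry--\'Emery Ricci curvature matters, and the corresponding comparison characterizes its lower bounds.
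\end{abstract}

Does a martingale with a larger covariance have a larger distribution in the convex order? This question has been studied since the work of Hajek~\cite{Hajek}, mostly because of its financial meaning: a trader who overestimates the volatility would like to be sure of superhedging convex claims. For a function of the terminal value of a one-dimensional diffusion, the answer is positive, as shown by El Karoui, Jeanblanc and Shreve~\cite{EKJS} and Hobson~\cite{Hobson}. The reason is that the expectation of a convex payoff is a convex function of the starting position. This propagation of convexity is also the hypothesis or the main step in the extensions by Bergenthum and R\"uschendorf~\cite{BR}, Schied and Stadje~\cite{SS}, Pag\`es~\cite{Pages} and Jourdain and Pag\`es~\cite{JP}.

The reach of this method in dimension $d\ge2$ is now known. For functions of the terminal value, the diffusion matrices $a$ which propagate convexity were characterized by Janson and Tysk~\cite{JT} and Lions and Musiela~\cite{LM}. Ekstr\"om, Janson and Tysk~\cite{EJT} showed that, in a large class of models with several assets, only the Black--Scholes model has the superhedging property. For functionals of the path, Jourdain~\cite{J} recently proved, using a result of Gu\'eant~\cite{Gueant}, that convexity propagates if and only if $x\mapsto\sqrt{\zeta^*a(x)\zeta}$ is convex for every $\zeta$. He deduced that two diffusions are ordered when a matrix with this property lies between their diffusion matrices. A bounded matrix on $\R^d$ with this property is constant, so that most pairs of diffusions are left out.

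We give a comparison theorem which needs no propagation of convexity. Let $Y$ be a driftless diffusion whose matrix $a$ satisfies the smoothness and ellipticity assumption {\bf (A)} below. We attach to $a$ a finite constant $\kappa\ge0$, computed from its first two derivatives. Let $X$ be any continuous martingale with the same starting position and such that
$$\ul_t\,a(X_t)\,dt\le d\langle X\rangle_t\le\ol_t\,a(X_t)\,dt .$$
Our main result (Theorem \ref{thm:main}) gives $X_T\cx Y_T$ as soon as
\begin{equation*}
\int_0^T\ol_t\,e^{-\kappa\int_0^t(\ul_r+\ol_r)dr}dt\le\int_0^Te^{-2\kappa t}dt.\tag{$*$}
\end{equation*}
It gives the convex order between the paths when the integrands are ordered, and there are symmetric statements for the reverse order. For $d\ge4$ and deterministic bounds, $(*)$ is also necessary for the conclusion to hold for all models with constant $\kappa$ (Theorem \ref{thm:opt}). In particular, a relative variance margin $\tanh\kappa t$ compensates for the lack of convexity, for all convex path-dependent payoffs at once, and no smaller margin does. Semiconvexity of the functions $\sqrt{\zeta^*a\zeta}$ turns out to be necessary and sufficient for a margin of order $t$ to exist (Theorem \ref{thm:semi}). Finally, the same method shows that a multivariate optional sampling theorem is equivalent to a lower bound on the Ricci curvature of Bakry and \'Emery~\cite{BE} (Theorem \ref{thm:ricci}).

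The main step is an inequality for $U=\E[\varphi(Y^x_{s_1},\dots,Y^x_{s_N})]$ with $\varphi$ convex. This function need not be convex in $x$, but its Hessian is controlled by its derivatives with respect to the dates:
$$\tfrac12\,\big\|a^{1/2}\,\nabla_x^2U\,a^{1/2}\big\|_{\rm trace}\le\sum_{i=1}^Ne^{2\kappa s_i}\,\partial_{s_i}U .$$
The loss caused by the negative eigenvalues of the Hessian can therefore be paid for by moving the dates earlier. The inequality is in the spirit of Hamilton's matrix Harnack estimate~\cite{Hamilton}. Its proof uses the classical damped parallel transport \cite{Bismut,EL}, together with a second order transport which obeys almost sure bounds (see \cite{Li} for other Hessian formulas). Hedging along a random clock goes back to Bick~\cite{Bick} and Mykland~\cite{Mykland}. Inequalities on the path space were related to two-sided Ricci bounds in \cite{Naber,HN,HKN}; these works do not deal with the convex order.

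Section \ref{sec:prel} fixes the framework and defines the curvature. The results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}.

\medskip
\noindent{\sc Notation}
\begin{itemize}
\item ${\cal S}(d)$ is the space of symmetric $d\times d$ matrices and ${\cal S}_+(d)$ is the cone of positive semi-definite ones. The inequality $M\le M'$ means $M'-M\in{\cal S}_+(d)$, and $M^*$ is the transpose of $M$.
\item $\partial_\xi$ is the derivative in the direction $\xi$, $\nabla^2$ is the Euclidean Hessian and $\nabla b=(\partial_jb_i)_{i,j}$ is the Jacobian matrix of a vector-valued function $b$.
\item $C_b^\infty$ is the set of smooth functions which are bounded together with each of their derivatives.
\item For $\mu\ge0$ and $s\ge0$, we set $\psi_\mu(s)=\int_0^se^{-\mu r}dr$.
\item $x_{i:j}$ stands for $(x_i,\dots,x_j)$.
\end{itemize}

\section{Preliminaries on the convex order, diffusions and curvature}\label{sec:prel}

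\subsection{Convex order}
For integrable random variables $Z,Z'$ with values in $\R^n$ or in $C([0,T],\R^n)$, we write $Z\cx Z'$ when $\E[\varphi(Z)]\le\E[\varphi(Z')]$ for each real-valued lower semi-continuous convex $\varphi$. In the second case we say that $Z\cx Z'$ on $[0,T]$.

By inf-convolution, Lipschitz convex functions are enough. In $\R^n$, by mollification, it is even enough to use smooth convex functions whose derivatives of order at least one are bounded. We call them {\it test functions}. By linear interpolation and dominated convergence, two continuous processes with integrable suprema are ordered on $[0,T]$ as soon as all their finite-dimensional marginals are.

As in \cite{JP,J}, necessary conditions will come from absolute values of increments. If $dZ_r=\theta_r\cdot dW_r$ with $W$ a Brownian motion and $\theta$ right-continuous in $L^2$ at time $t$, then It\^o's isometry gives
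\begin{equation}\label{incr}
\lim_{\varepsilon\to0+}\varepsilon^{-1/2}\,\E|Z_{t+\varepsilon}-Z_t|=\sqrt{2/\pi}\;\E|\theta_t| .
\end{equation}

\subsection{The reference diffusion}
Let $D\subset\R^d$ be open and let $L=\frac12\tr(a\nabla^2)+b\cdot\nabla$ on $D$. The drift $b$ will be zero in all the main results except Theorem \ref{thm:ricci}. We use the following assumption.
\begin{description}
\item[(A)] There is a smooth diffeomorphism $\Psi:\R^d\to D$ such that the matrices $(\nabla\Psi)^{-1}\partial_i\nabla\Psi$ belong to $C_b^\infty$ and such that, in the coordinates $y=\Psi^{-1}(x)$, the operator $L$ is uniformly elliptic with coefficients in $C_b^\infty$.
\end{description}
The basic example is $\Psi(y)=y$. The choice $\Psi(y)=(e^{y_1},\dots,e^{y_d})$ covers local volatility and local correlation models on $(0,+\infty)^d$.

We call a smooth function of variables $x_i\in D$, and possibly of time variables, {\it moderate} if the function and each of its derivatives admit a bound $C\exp(C\sum_i|\Psi^{-1}(x_i)|)$, locally uniformly in time. By Gronwall's lemma along segments, $\nabla\Psi$ and its inverse grow at most exponentially. Hence the notion is the same in the coordinates $x$ and $y$, and the identity of $D$, $a$, $a^{-1}$ and $b$ are moderate. Let $\sigma=\nabla\Psi\,\bar a^{1/2}$, where $\bar a$ is the diffusion matrix in the coordinates $y$. Then $\sigma\sigma^*=a$, and we denote the columns of $\sigma$ by $\sigma_k$. The equation
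$$dY_t=\sigma(Y_t)dW_t+b(Y_t)dt,\qquad Y_0=x\in D,$$
has a unique solution $Y^x$, which stays in $D$. Let $(P_t)_{t\ge0}$ be its semigroup. We will use two standard facts.
\begin{itemize}
\item If $f$ is moderate, possibly with parameters, then so is $(t,x)\mapsto P_tf(x)$, and $\partial_tP_tf=LP_tf=P_tLf$. Indeed, in the coordinates $y$ the flow is smooth, its derivatives have moments of all orders and its displacement has exponential moments of all orders, uniformly in the starting position \cite[Chapter 4]{Kunita}.
\item Let $X=Y^x$, or let $X$ be a continuous $D$-valued local martingale started from $x$ with $d\langle X\rangle_t\le Ca(X_t)dt$. Then $\Psi^{-1}(X)$ is an It\^o process with bounded coefficients. Thus the supremum over $[0,T]$ of a moderate function of $X$ has moments of all orders.
\end{itemize}

\subsection{Curvature}
Let $\Gamma^i_{jk}$ be the Christoffel symbols of the Riemannian metric $a^{-1}$ in the canonical coordinates of $D$. For $\xi\in\R^d$, let $\Gamma(\xi)$ be the matrix $(\sum_k\Gamma^i_{jk}\xi_k)_{i,j}$. These matrices are characterized by
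\begin{equation}\label{LC}
\Gamma(\xi)\eta=\Gamma(\eta)\xi,\qquad\partial_\xi a=-\Gamma(\xi)a-a\Gamma(\xi)^* .
\end{equation}

\begin{Definition}
For $S\in{\cal S}(d)$, we define the ${\cal S}(d)$-valued functions
\begin{align*}
{\cal R}(S)&=\frac12\sum_{p,q}S_{pq}\,\partial_{pq}a-\sum_k\Gamma(\sigma_k)\,S\,\Gamma(\sigma_k)^*,\\
\Ric&={\cal R}(a)+\partial_ba-(\nabla b)\,a-a\,(\nabla b)^* .
\end{align*}
For $\kappa\ge0$, we say that ${\bf (C_\kappa)}$ holds if, at every point of $D$,
$$0\le S\le a\quad\Longrightarrow\quad{\cal R}(S)\ge-\kappa\,a .$$
\end{Definition}

Let $\|\cdot\|$ and ${\rm Hess}$ be the Riemannian norm and Hessian, so that $\|df\|^2=\nabla f^*a\nabla f$ and $(\Hess f)_{ij}=\partial_{ij}f-\sum_k\Gamma^k_{ij}\partial_kf$. The matrix $\Ric$ is the Bakry--\'Emery tensor of $2L$: expanding with \eqref{LC} gives Bochner's formula
\begin{equation}\label{bochner}
L\|df\|^2-2\nabla f^*a\nabla Lf=\|\Hess f\|^2+\nabla f^*\,\Ric\,\nabla f .
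\end{equation}
The operator ${\cal R}$ involves both the metric and the affine structure of $D$. For the linear form $f(x)=\zeta^*x$, we have $\Hess f(\xi,\sigma_k)=-\zeta^*\Gamma(\sigma_k)\xi$. Hence, at the point $x$,
\begin{equation}\label{Rgeom}
\zeta^*{\cal R}(\xi\xi^*)\zeta=\frac12\frac{d^2}{dt^2}\Big|_{t=0}\|df\|^2(x+t\xi)-\|\Hess f(\xi,\cdot)\|^2 .
\end{equation}
In particular, ${\bf (C_\kappa)}$ is invariant under affine changes of coordinates.

\begin{Lemma}\label{lem:finite}
Under {\bf (A)}, condition ${\bf (C_\kappa)}$ holds for some finite $\kappa$.
\end{Lemma}
\noindent{\bf Proof.} In the coordinates $y$, the second and third derivatives of $\zeta^*\Psi$ are bounded by a constant times its gradient, and straight lines of $D$ satisfy $|\ddot y|\le C|\dot y|^2$. Therefore \eqref{Rgeom} is bounded in absolute value by $C\|\xi\|^2\zeta^*a\zeta$. Each $S$ with $0\le S\le a$ is a sum of $d$ matrices $\xi\xi^*$ with $\|\xi\|\le1$.\hfill$\Box$

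\begin{Remark}\label{rem:curv}
\begin{itemize}
\item In a local volatility model with constant correlation matrix $\rho$, we have $a_{ij}(x)=\rho_{ij}v_i(x_i)v_j(x_j)$. The only non-zero symbols are $\Gamma^i_{ii}=-v_i'/v_i$, and ${\cal R}(S)=\frac12(\Delta a+a\Delta)$ with $\Delta={\rm diag}(S_{ii}v_i''/v_i)$. One can take for $\kappa$ the product of $\max_i\sup|v_iv_i''|$ by the square root of the condition number of $\rho$.
\item For $v=\sqrt{\zeta^*a\zeta}$, \eqref{Rgeom} and the Cauchy--Schwarz inequality give $v\,\partial_{\xi\xi}v\ge\zeta^*{\cal R}(\xi\xi^*)\zeta$. Thus ${\bf (C_0)}$ implies the convexity condition of \cite{J}. The converse fails: on the half-plane $\{x_2>0\}$, $a(x)=x_2^2I_2$ has ${\cal R}(a)=-a$. Our results therefore complement the comparison theorem of \cite{J} and do not contain it.
\end{itemize}
\end{Remark}

\section{Main results}\label{sec:main}

Let $X$ be a continuous $D$-valued local martingale on some filtered probability space, such that
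\begin{equation}\label{X}
X_0=x,\qquad d\langle X\rangle_t=\alpha_t\,dt,\qquad\ul_t\,a(X_t)\le\alpha_t\le\ol_t\,a(X_t),
\end{equation}
where $0\le\ul\le\ol$ are bounded progressively measurable processes. No Markov property, regularity or non-degeneracy is required of $X$. We set
$$\tau_t=\frac12\int_0^t(\ul_r+\ol_r)\,dr .$$

\begin{Theorem}\label{thm:main}
Assume $b=0$, {\bf (A)} and ${\bf (C_\kappa)}$. Let $X$ satisfy \eqref{X} and let $0=t_0<t_1<\dots<t_N$.
\begin{description}
\item[(1)] If, almost surely,
\begin{equation}\label{up}
\int_{t_{k-1}}^{t_k}\ol_t\,e^{-2\kappa\tau_t}dt\le\int_{t_{k-1}}^{t_k}e^{-2\kappa t}dt\qquad\mbox{for }k=1,\dots,N,
\end{equation}
then $(X_{t_1},\dots,X_{t_N})\cx(Y^x_{t_1},\dots,Y^x_{t_N})$.
\item[(2)] If, almost surely,
\begin{equation}\label{low}
\int_{t_{k-1}}^{t_k}\ul_t\,e^{-2\kappa\tau_t}dt\ge\int_{t_{k-1}}^{t_k}e^{-2\kappa t}dt\qquad\mbox{for }k=1,\dots,N,
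\end{equation}
then $(Y^x_{t_1},\dots,Y^x_{t_N})\cx(X_{t_1},\dots,X_{t_N})$.
\end{description}
\end{Theorem}

\begin{Corollary}\label{cor:path}
Under the same assumptions, $X\cx Y^x$ on $[0,T]$ if one of the following conditions holds for $t\in[0,T]$:
\begin{itemize}
\item[(a)] $\ol_t\le e^{2\kappa(\tau_t-t)}$,
\item[(b)] $\alpha_t\le(1-\tanh\kappa t)\,a(X_t)$,
\item[(c)] $(1-m\varepsilon)a(X_t)\le\alpha_t\le(1-\varepsilon)a(X_t)$, where $m\ge1$, $0<\varepsilon\le1/m$ and $\kappa T\le1/(m+1)$.
\end{itemize}
If $\ul_t\ge e^{2\kappa(\tau_t-t)}$ for $t\in[0,T]$, then $Y^x\cx X$ on $[0,T]$.
\end{Corollary}

There is no restriction on $T$ in $(b)$, and the horizon in $(c)$ does not shrink as the gap $\varepsilon$ goes to $0$. The next result shows that the conditions of Theorem \ref{thm:main} are exact for a single date.

\begin{Theorem}\label{thm:opt}
Let $d\ge4$, let $\kappa,T>0$ and let $0\le\ul\le\ol$ be deterministic bounded measurable functions. The following assertions are equivalent:
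\begin{description}
\item $(i)$ $X_T\cx Y^x_T$ for every $(D,a)$ satisfying {\bf (A)} with $b=0$ and ${\bf (C_\kappa)}$, every $x\in D$ and every $X$ satisfying \eqref{X},
\item $(ii)$ $\int_0^T\ol_t\,e^{-2\kappa\tau_t}dt\le\int_0^Te^{-2\kappa t}dt$.
\end{description}
Likewise, $Y^x_T\cx X_T$ for all these $(D,a,x,X)$ if and only if $\int_0^T\ul_t\,e^{-2\kappa\tau_t}dt\ge\int_0^Te^{-2\kappa t}dt$.
\end{Theorem}

\begin{Remark}\label{rem:opt}
\begin{itemize}
\item For $\ul=0$, $(ii)$ reads $\int_0^T\ol_tdt\le\int_0^T(1-\tanh\kappa t)dt$. Hence the factor in Corollary \ref{cor:path} $(b)$ cannot be increased on any set of times with positive measure, even if only one-time marginals are compared.
\item For constants $\ul<\ol<1$, $(ii)$ holds for small $T$ and fails for large $T$. In dimension one, by contrast, $\ol\le1$ is enough for every $T$ \cite{EKJS,Hobson}. We do not know whether $(ii)$ is necessary when $d\in\{2,3\}$.
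\end{itemize}
\end{Remark}

Since $X$ is arbitrary, a smooth reference diffusion can be placed between two irregular ones. This gives a statement free of any convexity, ellipticity or uniqueness assumption on the smaller diffusion.

\begin{Corollary}\label{cor:loewner}
Let $\hat a,\tilde a:\R^d\to{\cal S}_+(d)$ be bounded and measurable, one of them being uniformly continuous. Assume that $\tilde a-\hat a\ge\varepsilon I_d$ for some $\varepsilon>0$. Then there is $T>0$ such that, for every $x\in\R^d$, any weak solutions of $d\hat X_t=\hat a^{1/2}(\hat X_t)dW_t$ and $d\tilde X_t=\tilde a^{1/2}(\tilde X_t)dW_t$ started from $x$ satisfy $\hat X\cx\tilde X$ on $[0,T]$.
\end{Corollary}

For a margin linear in time, the exact condition is the semiconvex version of the one in \cite{J}.

\begin{Theorem}\label{thm:semi}
Let $a:\R^d\to{\cal S}_+(d)$ be bounded, Lipschitz and uniformly elliptic, and let $Y^x$ solve $dY_t=a^{1/2}(Y_t)dW_t$, $Y_0=x$. The following assertions are equivalent:
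\begin{description}
\item $(i)$ there is $C<\infty$ such that $x\mapsto\sqrt{\zeta^*a(x)\zeta}+C|x|^2$ is convex for every unit vector $\zeta$,
\item $(ii)$ there is $\kappa\in(0,+\infty)$ such that, for all $x$ and $T$, every continuous local martingale with $X_0=x$ and $d\langle X\rangle_t\le(1-\kappa t)^+a(X_t)dt$ satisfies $X\cx Y^x$ on $[0,T]$.
\end{description}
\end{Theorem}

We finally consider changes of clock, for which a drift is allowed. We call {\it caloric} a moderate function $h:[0,\bar s]\times D\to\R^n$ such that $(\partial_s+L)h=0$. Then $M_s=h(s,Y^x_s)$ is a martingale. Examples are $h(s,x)=x$ when $b=0$, and vectors of prices of smooth European claims.

\begin{Theorem}\label{thm:ricci}
Assume {\bf (A)} and let $K\ge0$. The following assertions are equivalent:
\begin{description}
\item $(i)$ $\Ric\ge-Ka$ on $D$,
\item $(ii)$ for every $x\in D$, every caloric $h$, all dates $0=t_0<\dots<t_N\le\bar s$ and all stopping times $0=\theta_0\le\dots\le\theta_N$ such that
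$$\int_{\theta_{k-1}}^{\theta_k}e^{-Kr}dr\le\int_{t_{k-1}}^{t_k}e^{-Kr}dr\qquad\mbox{for }k=1,\dots,N,$$
we have $(M_{\theta_1},\dots,M_{\theta_N})\cx(M_{t_1},\dots,M_{t_N})$,
\item $(iii)$ assertion $(ii)$ holds for $N=2$, real-valued $h$ and deterministic $\theta_1,\theta_2$.
\end{description}
\end{Theorem}

\begin{Remark}
Thus $\Ric\ge0$ exactly when shortening the intervals between the sampling times always decreases the sample in the convex order. Moreover, $\lambda\mapsto\lambda e^{-K\lambda t}$ is non-decreasing as long as $K\lambda t\le1$. Under $(i)$, the path $(M_{\lambda t})_{t\in[0,1]}$ is therefore non-decreasing in the convex order with respect to $\lambda\le\bar s\wedge K^{-1}$. For the time average of a geometric Brownian motion, this monotonicity is the theorem of Carr, Ewald and Xiao \cite{CEX}.
\end{Remark}

\section{Proofs of the main results}\label{sec:proofs}

Theorems \ref{thm:main} and \ref{thm:ricci} both follow from the next proposition. It covers two cases under {\bf (A)}.
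\begin{description}
\item[Case I.] $\Ric\ge-\mu a$ with $\mu\ge0$, and $h$ is caloric. We set ${\cal T}(x)=\{0\}\subset{\cal S}(d)$.
\item[Case II.] $b=0$, ${\bf (C_\kappa)}$ holds, $\mu=2\kappa$ and $h(s,x)=x$. We set ${\cal T}(x)=\{\Theta\in{\cal S}(d):-a(x)\le\Theta\le a(x)\}$.
\end{description}

\begin{Proposition}\label{prop:key}
Let $\varphi$ be a test function and, for $0\le r\le s_1\le\dots\le s_N$ (with $s_N\le\bar s$ in Case I), let
$$U(r,x,s_{1:N})=\E\big[\varphi\big(h(s_1,Y^x_{s_1-r}),\dots,h(s_N,Y^x_{s_N-r})\big)\big].$$
In both cases, $U$ is moderate, $(\partial_r+L)U=0$ and, for every $\Theta\in{\cal T}(x)$,
\begin{equation}\label{key}
\frac12\big|\tr(\Theta\nabla_x^2U)\big|\le e^{-\mu r}\sum_{i=1}^Ne^{\mu s_i}\partial_{s_i}U .
\end{equation}
In particular, the right-hand side is non-negative.
\end{Proposition}

The proof is an induction on the dates, each step of which uses the following lemma.

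\begin{Lemma}\label{lem:step}
In both cases, let $x\in D$, $Y=Y^x$ and $\Theta\in{\cal T}(x)$. There are processes $J_t\in\R^{d\times d}$ and $\Theta_t\in{\cal S}(d)$, with $\Theta_t=0$ in Case I, such that almost surely
\begin{equation}\label{dom}
e^{\mu t}a(Y_t)\pm\Theta_t\ge J_t\big(a(x)\pm\Theta\big)J_t^*\qquad\mbox{for all }t\ge0,
\end{equation}
and such that, for $f$ moderate, $t\ge0$ and $\xi\in\R^d$,
\begin{equation}\label{der}
\nabla P_tf(x)\cdot\xi=\E[\nabla f(Y_t)\cdot J_t\xi],\qquad\tr\big(\Theta\nabla^2P_tf(x)\big)=\E\big[\tr\big(\Theta_t\nabla^2f(Y_t)\big)\big].
\end{equation}
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{lem:step}.}
Set $A_k=-\Gamma(\sigma_k)$. In the stochastic equations below, all coefficients are evaluated at $Y_t$. Let $J$ be the solution of the linear equation
$$dJ_t=\sum_kA_kJ_t\,dW^k_t+(\nabla b)J_t\,dt,\qquad J_0=I_d .$$
This is the damped parallel transport, and it is invertible. We say that an ${\cal S}(d)$-valued process $S$ has {\it source} $H$ if
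$$dS_t=\sum_k(A_kS_t+S_tA_k^*)dW^k_t+\Big(\sum_kA_kS_tA_k^*+(\nabla b)S_t+S_t(\nabla b)^*+H_t\Big)dt .$$
By It\^o's formula and uniqueness for this linear equation, we then have
\begin{equation}\label{voc}
S_t=J_t\Big(S_0+\int_0^tJ_r^{-1}H_r(J_r^{-1})^*dr\Big)J_t^* .
\end{equation}
By \eqref{LC}, $\partial_{\sigma_k}a=A_ka+aA_k^*$. It\^o's formula thus shows that $a(Y_t)$ has source $\Ric(Y_t)$. In Case I, $e^{\mu t}a(Y_t)$ has a non-negative source and \eqref{dom} follows from \eqref{voc}.

In Case II, define $\Theta_t$ by the linear equation
$$d\Theta_t=\sum_k(A_k\Theta_t+\Theta_tA_k^*)dW^k_t+\frac12\sum_{p,q}(\Theta_t)_{pq}\,\partial_{pq}a\,dt,\qquad\Theta_0=\Theta .$$
Its source is ${\cal R}(\Theta_t)$. Since $\Ric={\cal R}(a)$, the processes $S^\pm_t=e^{2\kappa t}a(Y_t)\pm\Theta_t$ have sources
$$H^\pm_t=2\kappa e^{2\kappa t}a(Y_t)+{\cal R}(S^\pm_t).$$
As long as both $S^+_t$ and $S^-_t$ are non-negative, they are at most $S^+_t+S^-_t=2e^{2\kappa t}a(Y_t)$, and ${\bf (C_\kappa)}$ gives $H^\pm_t\ge0$. Suppose first that $S^\pm_0$ are positive definite. If one of $S^\pm_t$ became singular, then at the first such time \eqref{voc} would give $S^\pm_t\ge J_tS^\pm_0J_t^*$, which is positive definite. So this never happens, and \eqref{dom} holds. For general $\Theta\in{\cal T}(x)$, we apply this to $c\Theta$ and let $c\uparrow1$, using the linearity of the equation.

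We turn to \eqref{der}. By \eqref{LC}, $A_k\xi=-\Gamma(\xi)\sigma_k$, so that for every $G\in{\cal S}(d)$,
\begin{equation}\label{cross}
\sum_k(A_k\xi)^*G\sigma_k=-\tr\big(a\Gamma(\xi)^*G\big)=\frac12\tr\big((\partial_\xi a)G\big).
\end{equation}
Fix $T$ and let $v(t,\cdot)=P_{T-t}f$, which solves $(\partial_t+L)v=0$. By It\^o's formula and \eqref{cross}, the drift of $\nabla v(t,Y_t)\cdot J_t\xi$ is the value for $\eta=J_t\xi$ of
$$(\partial_t+L)\partial_\eta v+\partial_\eta b\cdot\nabla v+\tfrac12\tr\big((\partial_\eta a)\nabla^2v\big)=\partial_\eta(\partial_t+L)v=0 .$$
In Case II, the drift of $\tr(\Theta_t\nabla^2v(t,Y_t))$ is a linear function of $\Theta_t$. On a matrix $\eta\eta^*$, this function equals
$$(\partial_t+L)\partial_{\eta\eta}v+\tfrac12\tr\big((\partial_{\eta\eta}a)\nabla^2v\big)+2\sum_k(A_k\eta)^*(\nabla^2\partial_\eta v)\sigma_k .$$
By \eqref{cross}, this is $\partial_{\eta\eta}(\partial_t+L)v=0$. The matrices $\eta\eta^*$ span ${\cal S}(d)$, so the drift vanishes. Finally, \eqref{dom} gives $J_ta(x)J_t^*\le e^{\mu t}a(Y_t)$ and $\pm\Theta_t\le e^{\mu t}a(Y_t)$. The two local martingales therefore have integrable suprema on $[0,T]$, which proves \eqref{der}.\hfill$\Box$

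\medskip
\noindent{\bf Proof of Proposition \ref{prop:key}.}
Write $s_0=r$, $s=s_{0:N}$ and $w_i=e^{\mu s_i}$. Let $u_N(s,x_{0:N})=\varphi(h(s_1,x_1),\dots,h(s_N,x_N))$ and, for $k=N-1,\dots,0$,
$$v_k(s,x_{0:k},z)=P_{s_{k+1}-s_k}\big[u_{k+1}(s,x_{0:k},\cdot)\big](z),\qquad u_k(s,x_{0:k})=v_k(s,x_{0:k},x_k).$$
These functions are moderate, and $u_0=U$ by the Markov property. Since $u_1$ depends neither on $s_0$ nor on $x_0$, we have $(\partial_r+L)U=0$.

We say that a block matrix $C=(C_{ij})_{0\le i,j\le k}\in{\cal S}_+((k+1)d)$ is {\it admissible} at $(s,x_{0:k})$ if $w_i^{-1}C_{ii}-a(x_i)\in{\cal T}(x_i)$ for each $i\le k$. For such a matrix, we set
$${\cal A}_Cu=\sum_{i=0}^Nw_i\,\partial_{s_i}u+\sum_{i=0}^kw_i\,b(x_i)\cdot\nabla_{x_i}u+\frac12\tr\big(C\nabla^2_{x_{0:k}}u\big).$$
We prove by backward induction on $k$ that ${\cal A}_Cu_k\ge0$ at each point and for each matrix $C$ admissible at this point.

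For $k=N$, let $G$ be the Jacobian matrix of $x_{0:N}\mapsto(h(s_i,x_i))_{1\le i\le N}$. The terms of ${\cal A}_Cu_N$ containing first derivatives of $\varphi$ vanish. In Case I, this is because $C_{ii}=w_ia(x_i)$ and $h$ is caloric. In Case II, it is because $b=0$ and $h(s,x)=x$. Hence ${\cal A}_Cu_N=\frac12\tr(GCG^*\nabla^2\varphi)\ge0$.

Assume the property at rank $k+1$, and let $C$ be admissible at $(s,x_{0:k})$. Write $C_{kk}=w_k(a(x_k)+\Theta)$ and $t=s_{k+1}-s_k$, and apply Lemma \ref{lem:step} at the point $x_k$. We extend $C$ to a random symmetric matrix $C'$ with one more row and column of blocks:
$$C'_{k+1,i}=J_tC_{ki}\quad(i\le k),\qquad C'_{k+1,k+1}=w_{k+1}a(Y_t)+w_k\Theta_t .$$
If $(\xi_0,\dots,\xi_k)$ has covariance $C$ and $J_t$ is held fixed, then $C'$ differs from the covariance of $(\xi_0,\dots,\xi_k,J_t\xi_k)$ only by the term $C'_{k+1,k+1}-J_tC_{kk}J_t^*$ in the last diagonal block. This term is non-negative by \eqref{dom}, which also gives $e^{-\mu t}\Theta_t\in{\cal T}(Y_t)$. Hence $C'$ is admissible at $(s,x_{0:k},Y_t)$.

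By the chain rule, ${\cal A}_Cu_k$ is the sum of three groups of terms. In them, $v_k$ is evaluated at $z=x_k$ and $u_{k+1}$ at $x_{k+1}=Y_t$.
\begin{itemize}
\item The derivatives which fall only on the parameters $(s,x_{0:k})$ of $u_{k+1}$ give $\E[{\cal A}_Cu_{k+1}]$, where ${\cal A}_C$ does not act on $x_{k+1}$.
\item By the first identity in \eqref{der} applied to the functions $\partial_{x_i^q}u_{k+1}$, the mixed derivatives give
$$\sum_{i=0}^k\sum_{p,q}(C_{ki})_{pq}\,\partial_{z^p}\partial_{x_i^q}v_k=\E\Big[\sum_{i=0}^k\sum_{p,q}(J_tC_{ki})_{pq}\,\partial_{x_{k+1}^p}\partial_{x_i^q}u_{k+1}\Big].$$
\item The derivatives of the duration $s_{k+1}-s_k$ and the derivatives in $z$ alone give
$$(w_{k+1}-w_k)L_zv_k+w_kL_zv_k+\frac{w_k}2\tr(\Theta\nabla_z^2v_k).$$
By $LP_t=P_tL$ and the second identity in \eqref{der}, this equals
$$\E\Big[w_{k+1}L_{x_{k+1}}u_{k+1}+\frac{w_k}2\tr\big(\Theta_t\nabla^2_{x_{k+1}}u_{k+1}\big)\Big].$$
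\end{itemize}
Adding up, we obtain ${\cal A}_Cu_k(s,x_{0:k})=\E[{\cal A}_{C'}u_{k+1}(s,x_{0:k},Y_t)]\ge0$, which completes the induction.

For $k=0$ and $C=w_0(a(x)\pm\Theta)$, the property reads
$$\sum_{i=1}^Nw_i\partial_{s_i}U+w_0(\partial_r+L)U\pm\frac{w_0}2\tr(\Theta\nabla_x^2U)\ge0,$$
which is \eqref{key}.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm:main}.}
We are in Case II. Let $\varphi$ be a test function, $\mu=2\kappa$, $\psi=\psi_\mu$ and $\delta_t=(\ol_t-\ul_t)/2$. We move the dates with a single real parameter $\beta$, by setting
\begin{equation}\label{dates}
s_i(\beta)=\psi^{-1}\big(\psi(t_i)+\beta\big),\qquad\mbox{so that}\qquad s_i'(\beta)=e^{\mu s_i(\beta)} .
\end{equation}
Let $B_k=\psi(\tau_{t_k})-\psi(t_k)$, so that $B_0=0$ and $s_k(B_k)=\tau_{t_k}$. For $k=1,\dots,N$, let $U_k(r,z,s_{k:N})$ be the function of Proposition \ref{prop:key} associated with the test function $\varphi(X_{t_1},\dots,X_{t_{k-1}},\cdot)$, the first $k-1$ arguments being frozen. We set
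$$V_{k-1}=U_k\big(\tau_{t_{k-1}},X_{t_{k-1}},s_{k:N}(B_{k-1})\big),\qquad V_N=\varphi(X_{t_1},\dots,X_{t_N}).$$
We check below that the dates involved are well defined and bounded. We have $V_0=\E[\varphi(Y^x_{t_1},\dots,Y^x_{t_N})]$. Since $s_k(B_k)=\tau_{t_k}$, we also have
\begin{equation}\label{glue}
U_k\big(\tau_{t_k},X_{t_k},s_{k:N}(B_k)\big)=V_k .
\end{equation}
It is enough to show that $k\mapsto\E[V_k]$ is non-increasing under \eqref{up} and non-decreasing under \eqref{low}.

Let $(\beta_t)_{t\in[t_{k-1},t_k]}$ be an adapted Lipschitz process started from $B_{k-1}$, such that the dates $s_{k:N}(\beta_t)$ are well defined, bounded and not smaller than $\tau_t$. The process $Z_t=U_k(\tau_t,X_t,s_{k:N}(\beta_t))$ starts from $V_{k-1}$. By It\^o's formula, \eqref{dates} and $\partial_rU_k=-LU_k$,
$$dZ_t=\nabla_zU_k\cdot dX_t+\Big(\frac12\tr\big((\alpha_t-\dot\tau_ta(X_t))\nabla_z^2U_k\big)+\dot\beta_tQ_t\Big)dt,\qquad Q_t=\sum_{i=k}^Ne^{\mu s_i}\partial_{s_i}U_k .$$
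The stochastic integral is a martingale, because the derivatives of $U_k$ are moderate uniformly in the frozen arguments. By \eqref{X}, $\pm(\alpha_t-\dot\tau_ta(X_t))\le\delta_ta(X_t)$. Hence \eqref{key} shows that $Q_t\ge0$ and that the drift of $Z$ lies between
\begin{equation}\label{drift}
(\dot\beta_t-\delta_te^{-\mu\tau_t})Q_t\qquad\mbox{and}\qquad(\dot\beta_t+\delta_te^{-\mu\tau_t})Q_t .
\end{equation}

{\bf Proof of (1).} Take $\beta_t=B_{k-1}-\int_{t_{k-1}}^t\delta_re^{-\mu\tau_r}dr$. Since $\dot\tau+\delta=\ol$, condition \eqref{up} gives
$$\psi(t_k)+\beta_t-\psi(\tau_t)=\psi(t_k)-\psi(t_{k-1})-\int_{t_{k-1}}^t\ol_re^{-\mu\tau_r}dr\ge0 .$$
For $t=t_k$, we get $B_k\le\beta_{t_k}\le B_{k-1}$, so that all these numbers are non-positive. Therefore $s_i(\beta_t)$ is well defined and belongs to $[\tau_t,t_i]$ for $i\ge k$. By \eqref{drift}, $Z$ is a supermartingale. By \eqref{key} and \eqref{dates}, $\beta\mapsto U_k(\tau_{t_k},X_{t_k},s_{k:N}(\beta))$ is non-decreasing on $[B_k,\beta_{t_k}]$. With \eqref{glue}, this gives $V_k\le Z_{t_k}$ and $\E[V_k]\le\E[V_{k-1}]$.

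{\bf Proof of (2).} Take
$$\beta_t=\max\Big(B_{k-1}+\int_{t_{k-1}}^t\delta_re^{-\mu\tau_r}dr,\ \psi(\tau_t)-\psi(t_k)\Big).$$
Then $\beta_{t_{k-1}}=B_{k-1}$ and, since $\dot\tau\ge\delta$, we have $\dot\beta_t\ge\delta_te^{-\mu\tau_t}$ a.e. At time $t_k$, the first term in the maximum minus the second equals $\psi(t_k)-\psi(t_{k-1})-\int_{t_{k-1}}^{t_k}\ul_re^{-\mu\tau_r}dr$, which is non-positive by \eqref{low}. Hence $\beta_{t_k}=B_k$, and the sequence $(B_k)$ is non-decreasing. For $i\ge k$, it follows that
$$\psi(\tau_t)\le\psi(t_i)+\beta_t\le\psi(t_i)+B_i=\psi(\tau_{t_i}),$$
so that $s_i(\beta_t)$ is well defined and belongs to $[\tau_t,\tau_{t_i}]$. By \eqref{drift}, $Z$ is a submartingale, and $Z_{t_k}=V_k$ by \eqref{glue}. Thus $\E[V_{k-1}]\le\E[V_k]$.\hfill$\Box$

\begin{Remark}
The proof of {\bf (1)} provides a superhedging strategy. With $H_t=\nabla_zU_k(\tau_t,X_t,s_{k:N}(\beta_t))$ on $(t_{k-1},t_k]$, we have almost surely
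$$\varphi(X_{t_1},\dots,X_{t_N})\le\E[\varphi(Y^x_{t_1},\dots,Y^x_{t_N})]+\int_0^{t_N}H_t\cdot dX_t .$$
\end{Remark}

\noindent{\bf Proof of Corollary \ref{cor:path}.}
Condition $(a)$ gives \eqref{up} for all dates in $[0,T]$, and the last condition of the statement gives \eqref{low}. The finite-dimensional marginals are then ordered, and so are the paths. Under $(b)$, we may take $\ul=0$ and $\ol_t=1-\tanh\kappa t$. Then $2\kappa(\tau_t-t)=-\kappa t-\log\cosh\kappa t=\log\ol_t$, so that $(a)$ holds. Under $(c)$, we take $\ul=1-m\varepsilon$ and $\ol=1-\varepsilon$, and $(a)$ follows from $1-\varepsilon\le e^{-\varepsilon}\le e^{-\kappa(m+1)\varepsilon t}$.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm:opt}.}
Sufficiency is Theorem \ref{thm:main} with $N=1$. For necessity, we may suppose $d=4$. Indeed, appending independent Brownian coordinates to $Y$ preserves {\bf (A)} and ${\bf (C_\kappa)}$, and these coordinates can be run at speed $\ol$ in $X$.

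Assume that one of the two integral conditions fails. By continuity, it still fails with $\kappa$ replaced by some $\kappa_0\in(0,\kappa)$. Fix $\kappa_1\in(\kappa_0,\kappa)$. We build a model in which the variance accumulated by each of two coordinates slows down the other one.

{\bf Step 1: a pair of ordinary differential equations.} Let $\Lambda\ge1$ be a bound for $\ol$, and set
$$\rho=e^{-2\kappa_0\Lambda T},\qquad\nu=2\kappa_0/\rho,\qquad\bar u=e^{\nu/\kappa_0}/\nu .$$
We choose two smooth functions $m$ and $\chi$ on $\R$ such that
\begin{itemize}
\item $m\ge\rho/2$, $-\kappa_0\le m'\le0$, and $m(r)=1-\kappa_0r$ whenever $1-\kappa_0r\ge\rho$,
\item $\chi\ge-1/(2\nu)$, $0\le\chi'\le1$, $\chi'$ has compact support, and $\chi(r)=r$ on $[0,\bar u]$.
\end{itemize}
Let $q=\nu^{-1}\log(1+\nu\chi)$, so that $e^{\nu q}q'=\chi'$. For $u\in\R^2$ and $i\in\{1,2\}$, let
$$\gamma^0_i(u)=m\big(q(u_1)+q(u_2)\big)\,e^{\nu q(u_i)} .$$
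These functions belong to $C_b^\infty$ and are bounded from below by some $c>0$. We have $\partial_i\log\gamma_i^0=(\nu+m'/m)q'(u_i)\ge0$ and, for $j\ne i$, $\gamma^0_j\partial_j\log\gamma_i^0=m'\chi'(u_j)\ge-\kappa_0$.

Let $\omega:\R^2\to[0,1]$ be smooth, compactly supported and equal to $1$ near $0$, and let $\gamma_i(u)=c\,(\gamma^0_i(u)/c)^{\omega(u/R)}$. Then $\gamma_i\le\gamma_i^0$ and $\partial_j\log\gamma_i=\omega(u/R)\partial_j\log\gamma_i^0+O(1/R)$. We fix $R$ so large that $\gamma_i=\gamma_i^0$ on $[0,\bar u]^2$ and
\begin{equation}\label{ideal}
\sum_{j=1}^2\gamma_j\,(\partial_j\log\gamma_i)^-\le\kappa_1\qquad\mbox{on $\R^2$, for }i=1,2 .
\end{equation}
The gradients of $\gamma_1,\gamma_2$ vanish outside a compact set ${\cal K}$.

For measurable $\lambda^1,\lambda^2:[0,T]\to[0,\Lambda]$, the solution of $\dot u_i=\lambda^i_t\gamma_i(u)$, $u(0)=0$ is
\begin{equation}\label{ode}
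u_i(t)=\frac{e^{\nu p_i(t)}-1}\nu,\qquad\mbox{where}\quad p_i(t)=\int_0^t\lambda^i_r\,e^{-\kappa_0\int_0^r(\lambda_s^1+\lambda_s^2)ds}dr .
\end{equation}
Indeed, $1-\kappa_0(p_1+p_2)(t)=e^{-\kappa_0\int_0^t(\lambda_s^1+\lambda_s^2)ds}\ge\rho$. Hence $u_i\in[0,\bar u]$, $q(u_i)=p_i$ and $\dot p_i=\lambda^im(p_1+p_2)$.

{\bf Step 2: the diffusion.} Let $\ell$ be a smooth non-decreasing function such that $\ell'$ has compact support and $\ell'(u_1+u_2)\ge n$ for $u\in{\cal K}$. We will choose $n$ large and then $\varepsilon>0$ small. On $\R^4$ with coordinates $(z_1,z_2,u_1,u_2)$, let $L=L_1+L_2$, where
$$L_i=\gamma_i(u)\Big(\frac12\partial^2_{z_i}+\partial_{u_i}\Big)+\frac12w(u)\,\partial^2_{u_i},\qquad w(u)=\varepsilon^2e^{\ell(u_1+u_2)} .$$
Let $\Psi(z,u)=(z_1,z_2,z_1^2-u_1,z_2^2-u_2)$. This is a diffeomorphism of $\R^4$, and the matrices $(\nabla\Psi)^{-1}\partial_i\nabla\Psi$ are constant. Both $L_1$ and $L_2$ annihilate $\Psi$. In the coordinates $x=\Psi(z,u)$, they thus have no drift, and {\bf (A)} holds for $L$.

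{\bf Step 3: the curvature.} The translations of $z$ preserve $L$ and are affine in the coordinates $x$. It is therefore enough to check ${\bf (C_\kappa)}$ at a point $(0,u)$. We use \eqref{Rgeom}, with the notation $\delta=\sqrt{w(u)}$ and $\gamma_{ij}=\partial_j\gamma_i(u)$. A unit tangent vector at this point, and a linear function of $x$ with unit differential at this point, can be written
$$V=\sum_i(\xi_i\partial_{z_i}+\delta\theta_i\partial_{u_i}),\qquad f=\sum_i\Big(\zeta_iz_i+\frac{\eta_i}\delta(z_i^2-u_i)\Big),$$
where $\delta$ is treated as a constant and $\sum_i\xi_i^2/\gamma_i+|\theta|^2=\sum_i\gamma_i\zeta_i^2+|\eta|^2=1$. The remainders below are uniform in $u$, $V$ and $f$, once $\ell$ is fixed.

The straight line with velocity $V$ is $z_i(t)=t\xi_i$, $u_i(t)=u_i+t\delta\theta_i+t^2\xi_i^2$. Along it, the coefficient of $t^2$ in $\|df\|^2=\sum_i\gamma_i(\zeta_i+2\eta_iz_i/\delta)^2+w|\eta|^2/\delta^2$ is
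$$\frac4{\delta^2}\sum_i\gamma_i\xi_i^2\eta_i^2+\sum_{i,j}\gamma_{ij}\big(\xi_j^2\zeta_i^2+4\xi_i\eta_i\theta_j\zeta_i\big)+\ell'|\xi|^2|\eta|^2+O(\varepsilon^2).$$
The metric is $\sum_i(dz_i^2/\gamma_i+du_i^2/w)$. Its non-zero Christoffel symbols in these coordinates are $\Gamma^{u_j}_{z_iz_i}=\delta^2\gamma_{ij}/(2\gamma_i^2)$, $\Gamma^{z_i}_{z_iu_j}=\Gamma^{z_i}_{u_jz_i}=-\gamma_{ij}/(2\gamma_i)$ and $\Gamma^{u_k}_{u_iu_j}=O(1)$. Therefore $\Hess f(V,\partial_{u_j})=O(1)$ and
$$\Hess f(V,\partial_{z_i})=\frac{2\xi_i\eta_i}\delta+\frac\delta{2\gamma_i}\sum_j\gamma_{ij}\Big(\frac{\xi_i\eta_j}{\gamma_i}+\theta_j\zeta_i\Big).$$
This gives
$$\|\Hess f(V,\cdot)\|^2=\frac4{\delta^2}\sum_i\gamma_i\xi_i^2\eta_i^2+2\sum_{i,j}\gamma_{ij}\xi_i\eta_i\Big(\frac{\xi_i\eta_j}{\gamma_i}+\theta_j\zeta_i\Big)+O(\varepsilon^2).$$
The terms of order $\delta^{-2}$ cancel, and the right-hand side of \eqref{Rgeom} equals
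$$\sum_{i,j}\gamma_{ij}\xi_j^2\zeta_i^2+\ell'|\xi|^2|\eta|^2+2\sum_{i,j}\gamma_{ij}\xi_i\eta_i\Big(\theta_j\zeta_i-\frac{\xi_i\eta_j}{\gamma_i}\Big)+O(\varepsilon^2).$$
The third term vanishes outside ${\cal K}$. On ${\cal K}$, it is at least $-C|\xi||\eta|$, where $C$ depends only on $\gamma_1,\gamma_2$. The sum of the second and third terms is thus at least $-C^2/(4n)$.

A matrix $S$ with $0\le S\le a$ can be written $\sum_{l=1}^4c_lV_lV_l^*$, with $c_l\in[0,1]$ and $(V_l)$ orthonormal for the metric. The components $\xi^l$ of these vectors satisfy $\sum_l(\xi^l_j)^2=\|dz_j\|^2=\gamma_j$. By \eqref{ideal},
$$\sum_lc_l\sum_{i,j}\gamma_{ij}(\xi^l_j)^2\zeta_i^2\ge-\sum_i\gamma_i\zeta_i^2\sum_j\gamma_j(\partial_j\log\gamma_i)^-\ge-\kappa_1 .$$
Hence ${\cal R}(S)\ge-(\kappa_1+C^2/n+O(\varepsilon^2))a$. We fix $n$ such that $\kappa_1+C^2/n<\kappa$. Then ${\bf (C_\kappa)}$ holds for all small $\varepsilon$.

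{\bf Step 4: conclusion.} Let $(z(t),u(t))$ be the diffusion with generator $\lambda^1_tL_1+\lambda^2_tL_2$ started from $0$. Its image by $\Psi$ is $Y^0$ when $\lambda^1=\lambda^2=1$. It is a martingale $X$ satisfying \eqref{X} when $(\lambda^1,\lambda^2)=(\ol,\ul)$. In both cases $z_i^2-u_i$ is a martingale, so that $\E[z_i(T)^2]=\E[u_i(T)]$. By Gronwall's lemma, this converges to the value given by \eqref{ode} as $\varepsilon\to0$.

If the condition on $\ol$ fails for $\kappa_0$, then $p_1(T)$ is strictly larger for $X$ than for $Y^0$. For small $\varepsilon$, the first coordinate of $X_T$ thus has a larger second moment than that of $Y^0_T$, which excludes $X_T\cx Y^0_T$. If the condition on $\ul$ fails for $\kappa_0$, then $p_2(T)$ is strictly smaller for $X$ than for $Y^0$, and the second coordinate excludes $Y^0_T\cx X_T$.\hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{cor:loewner}.}
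Mollifying whichever of $\hat a+\frac\varepsilon2I_d$ and $\tilde a-\frac\varepsilon2I_d$ is uniformly continuous, we obtain $a\in C_b^\infty$ with $\hat a+\frac\varepsilon4I_d\le a\le\tilde a-\frac\varepsilon4I_d$. It satisfies {\bf (A)} and, by Lemma \ref{lem:finite}, some ${\bf (C_\kappa)}$. By boundedness, there are $\delta\in(0,1)$ and $\Lambda<\infty$ such that $\hat a\le(1-\delta)a$ and $(1+\delta)a\le\tilde a\le\Lambda a$. We apply Corollary \ref{cor:path} to $\hat X$ with $(\ul,\ol)=(0,1-\delta)$ and to $\tilde X$ with $(\ul,\ol)=(1+\delta,\Lambda)$. Since $e^{2\kappa(\tau_t-t)}\to1$ as $t\to0$, we get $\hat X\cx Y^x\cx\tilde X$ on an interval $[0,T]$ which depends only on $\kappa$, $\delta$ and $\Lambda$.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm:semi}.}
For a unit vector $\zeta$, let $v=\sqrt{\zeta^*a\zeta}$. This function is bounded and Lipschitz, uniformly in $\zeta$.

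{\bf Proof of $(i)\Rightarrow(ii)$.} By convexity of the square and $(i)$,
$$v^2(x+y)+v^2(x-y)-2v^2(x)\ge2v(x)\big(v(x+y)+v(x-y)-2v(x)\big)\ge-4C|y|^2\sup v .$$
Mollifying $a$ and adding a small multiple of $I_d$, we thus obtain matrices $a_n\in C_b^\infty$ with the following properties: $a_n\ge a$, $a_n\to a$ uniformly, the $a_n$ are uniformly bounded and uniformly Lipschitz, and $\partial_{\xi\xi}a_n\ge-C'|\xi|^2I_d$ with $C'$ independent of $n$. Their Christoffel symbols are uniformly bounded, so they satisfy ${\bf (C_\kappa)}$ with a common $\kappa>0$. As $(1-\kappa t)^+\le1-\tanh\kappa t$, Corollary \ref{cor:path} $(b)$ gives $X\cx Y^{n,x}$ on $[0,T]$, where $Y^{n,x}$ is the diffusion with coefficient $a_n^{1/2}$. Since $a^{1/2}$ is Lipschitz and $a_n^{1/2}\to a^{1/2}$ uniformly, $\E[\sup_{t\le T}|Y^{n,x}_t-Y^x_t|]\to0$. We pass to the limit for Lipschitz convex functionals.

{\bf Proof of $(ii)\Rightarrow(i)$.} Let $e$ be a unit vector, let $\eta>0$ satisfy $a\ge2\eta I_d$, and set $a_\theta=a-\theta\eta\,ee^*$ for $\theta\in[0,1]$. The constants $C$ below do not depend on $x$, $e$, $\zeta$ or $t\in(0,1\wedge\frac1{2\kappa}]$. Let $X$ start from $x$ and solve
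$$dX_r=\sqrt{(1-\kappa r)^+}\,\big({\bf 1}_{\{r<t\}}a_1^{1/2}+{\bf 1}_{\{r\ge t\}}a^{1/2}\big)(X_r)\,dW_r .$$
By $(ii)$, $\E|\zeta^*(X_{t+\varepsilon}-X_t)|\le\E|\zeta^*(Y^x_{t+\varepsilon}-Y^x_t)|$. Hence $\sqrt{1-\kappa t}\;\E[v(X_t)]\le\E[v(Y^x_t)]$ by \eqref{incr}. It\^o's isometry gives
$$\E|X_t-x-a_1^{1/2}(x)W_t|+\E|Y^x_t-x-a^{1/2}(x)W_t|\le Ct .$$
Denoting by $g_M$ the centred Gaussian density with covariance $M$, we deduce that
\begin{equation}\label{frozen}
-Ct\le(g_{ta_0(x)}-g_{ta_1(x)})*v(x)=\frac{\eta t}2\int_0^1(\partial_eg_{ta_\theta(x)})*\partial_ev(x)\,d\theta .
\end{equation}
Let $G_t(x,y)=\int_0^1g_{ta_\theta(y)}*\partial_ev(x)\,d\theta$. By \eqref{frozen}, its derivative with respect to $x$ in the direction $e$ is at least $-C$ on the diagonal. For $M,M'\ge\eta I_d$,
$$\|g_{tM}-g_{tM'}\|_{L^1}=\|g_M-g_{M'}\|_{L^1}\le C|M-M'| ,$$
so that $G_t$ is $C$-Lipschitz in $y$. The Lipschitz function $x\mapsto G_t(x,x)$ therefore has derivative at least $-C$ in the direction $e$, almost everywhere. As $t\to0$, it converges boundedly to $\partial_ev$ at each Lebesgue point of $\partial_ev$. Thus $\partial_{ee}v\ge-C$ in the sense of distributions for every $e$, which is $(i)$.\hfill$\Box$

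\medskip
\noindent{\bf Proof of Theorem \ref{thm:ricci}.}
Let $\psi=\psi_K$. Assertion $(iii)$ is a special case of $(ii)$.

{\bf Proof of $(i)\Rightarrow(ii)$.} We are in Case I with $\mu=K$. By hypothesis, the sequence $B_k=\psi(\theta_k)-\psi(t_k)$ is non-increasing, with $B_0=0$. For $\beta\in[B_k,B_{k-1}]$ and $i\ge k$, the date $s_i(\beta)$ in \eqref{dates} is thus well defined and belongs to $[\theta_k,t_i]$. Given a test function $\varphi$, let $U_k$ be the function of Proposition \ref{prop:key} associated with $\varphi(M_{\theta_1},\dots,M_{\theta_{k-1}},\cdot)$, and set
$$V_{k-1}=U_k\big(\theta_{k-1},Y^x_{\theta_{k-1}},s_{k:N}(B_{k-1})\big),\qquad V_N=\varphi(M_{\theta_1},\dots,M_{\theta_N}).$$
We use first It\^o's formula on $[\theta_{k-1},\theta_k]$ with $(\partial_r+L)U_k=0$, then the monotonicity in $\beta$ given by \eqref{key}, and finally $s_k(B_k)=\theta_k$. This yields
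$$\E[V_{k-1}]=\E\big[U_k(\theta_k,Y^x_{\theta_k},s_{k:N}(B_{k-1}))\big]\ge\E\big[U_k(\theta_k,Y^x_{\theta_k},s_{k:N}(B_k))\big]=\E[V_k].$$
Since $V_0=\E[\varphi(M_{t_1},\dots,M_{t_N})]$, we obtain $(ii)$.

{\bf Proof of $(iii)\Rightarrow(i)$.} Let $f$ be smooth with compact support in $D$, let $0<t<\bar s$ and $h(s,\cdot)=P_{\bar s-s}f$. Take $t_1=t$, $t_2=t+\varepsilon$, $\theta_1=0$, and define $\theta_2$ by $\psi(\theta_2)=\psi(t+\varepsilon)-\psi(t)$. Then $\theta_2/\varepsilon\to e^{-Kt}$ as $\varepsilon\to0$. By $(iii)$, $\E|M_{\theta_2}-M_0|\le\E|M_{t+\varepsilon}-M_t|$. Applying \eqref{incr} and then letting $\bar s\downarrow t$, we get $e^{-Kt/2}\|dP_tf\|\le P_t\|df\|$. Hence $\|dP_tf\|^2\le e^{Kt}P_t\|df\|^2$, and we conclude as in \cite{BE}. Both sides agree at $t=0$, so differentiating there and using \eqref{bochner} gives
$$\|\Hess f\|^2+\nabla f^*(\Ric+Ka)\nabla f\ge0 .$$
At a given point, we can choose $f$ with any prescribed gradient and with $\Hess f=0$. This proves $(i)$.\hfill$\Box$

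\end{document}
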